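# Residual dependence in the background of a condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $n$ independent, identically distributed variables with a power-law tail of index $\theta>1$ are conditioned on a large value of their sum, one summand takes up the excess $\Delta$ and the others become asymptotically independent. We determine how much dependence remains at finite size. Let $\epsilon$ be the ratio of the typical fluctuation of the sum to the excess, and let $\lambda\approx n\Delta^{-\theta}$. For smooth tails, we prove that the total variation distance from the law of the $n-1$ smaller summands to the mixtures of $K$ product laws is of exact order $\epsilon^{2K}+\lambda\epsilon$. An explicit mixture attains this order, and no mixture of identically distributed product laws, however many, does better than $\lambda\epsilon$. The exact amplitude is obtained whenever the first term dominates. For $\theta=3/2$ at fixed density, the usual description has an error of order at least $n^{-1/3}$. We lower it to $n^{-2/3}$ with one product law and to $n^{-5/6}$ with two, and both rates are optimal.

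## 1. Introduction

Take $n$ independent, identically distributed (iid) positive random variables with a power-law tail, and require their sum to exceed its mean by a large amount $\Delta$. One summand, the condensate, then carries almost all of $\Delta$. The other $n-1$ summands, the background, look as if no condition had been imposed. How close to independent is this background when $n$ is finite?

Informally, the condensate acts as a finite reservoir, and it has three effects. It slightly deforms the law of each background variable, which creates no dependence. It imposes a weakly fluctuating chemical potential, which creates dependence of a kind that a mixture of product laws can describe. Finally, on the rare occasions when the two largest summands nearly tie, it creates dependence which no mixture of iid laws can describe. We compute the size of the last two effects.

In analytical terms, let the summands have a bounded density $f_X$ on $[0,\infty)$, with mean $c_1$ and, if finite, variance $c_2$. We assume that $f_X$ is smooth for large $x$ and that its power-law tail can be differentiated:

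$$
(-1)^jf_X^{(j)}(x)\underset{x\to\infty}{\approx}\frac{c\,(1+\theta)_j}{x^{1+\theta+j}}\qquad(j=0,1,\dots),\qquad\theta>1.\tag{1.1}
$$

Here $\approx$ denotes asymptotic equivalence and $(x)_j=x(x+1)\cdots(x+j-1)$. The sum, whose density is $f_n$, is conditioned to equal $y=nc_1+\Delta$. Set

$$
m=n-1,\qquad d=\Delta+c_1,\qquad\epsilon=\frac ad,\qquad\lambda=\frac n{d^\theta},
$$

where the fluctuation scale $a$ is $n^{1/\theta}$ for $\theta<2$, $\sqrt{(c/2)\,n\ln n}$ for $\theta=2$, and $\sqrt{c_2n}$ for $\theta>2$. We work in the *condensed regime*

$$
n\ge n_0,\qquad\epsilon^{-2}\ge\Lambda\ln\big(\mathrm e\,a/n^{1/\theta}\big),\tag{1.2}
$$

with $n_0$ and $\Lambda$ large constants. Up to the constant, this is the range in which a single big jump occurs [8, 10]. It contains every fixed density $\rho=y/n>c_1$. If $\theta$ is an integer we also require $\Delta\le n^b$ for some fixed $b$.

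Let $P$ be the conditional law of the $m$ summands left when the largest is deleted, the others keeping their order. With $\|P-Q\|=\sup_E|P(E)-Q(E)|$, define

- $D_K=\inf\|P-Q\|$ over mixtures $Q$ of at most $K$ product laws, whose factors need not be identical;
- $D_\infty=\inf\|P-Q\|$ over arbitrary mixtures $Q$ of iid laws.

In particular $D_1$ is the distance from the background to independence.

Condensation in this setting has a long history [2–5, 9]. Godrèche [1] gives leading-order estimates for $f_n$ and for the marginal law of a summand. That marginal consists of a critical part, a hump due to the condensate, and a dip between them. He asks how accurate such estimates are at finite size, and compares them with an exactly solvable example. Armendáriz and Loulakis [6, 7] proved that $\|P-f_X^{\otimes m}\|\to0$. The onset of this behaviour was located in [8] and, for general regularly varying tails, by Berger, Birkner and Yuan [10]. Vogel [11] obtained upper bounds on the rate of convergence. Burov [12] recently proposed finite-size approximations of $f_n$ for finite variance.

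The conditional limit theorems just quoted compare the background with the bare law $f_X^{\otimes m}$, whose error is at least of order $\epsilon$ (section 5). Our aim is to go below this order and to find the best accuracy possible. The symbols $\lesssim$ and $\asymp$ denote bounds up to constants depending only on $f_X$, $K$ and $b$.

**Theorem 1.** *Fix $K\ge1$. There are $n_0$ and $\Lambda$ such that, throughout the condensed regime,*

$$
D_K\asymp\epsilon^{2K}+\lambda\epsilon,\qquad D_\infty\gtrsim\lambda\epsilon.\tag{1.3}
$$

*The upper bound is attained by the explicit mixture (2.6) of $K$ iid laws.*

Taking $K$ large shows that $D_\infty\asymp\lambda\epsilon$ in the whole regime if $\theta<2$, and for $\Delta\ge n^{1/2+\delta}$, with any fixed $\delta>0$, if $\theta\ge2$.

**Theorem 2.** *Let $n\to\infty$ and $\epsilon\to0$ in the condensed regime, with $\lambda\epsilon=o(\epsilon^{2K})$. Then*

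$$
D_K\approx\frac{K!\,(1+\theta)_K}{(2K)!}\,\gamma_K\,\epsilon^{2K}.\tag{1.4}
$$

*For $\theta\ge2$, $\gamma_K$ is the minimum of $\frac12\langle|p(G)|\rangle$ over monic polynomials $p$ of degree $2K$ with $\langle p(G)\rangle=0$, where $G$ is a standard Gaussian variable. For $\theta<2$ the hypothesis forces $K=1$, and $\gamma_1$ is given by (6.3). In particular, for $\theta>2$ at fixed density,*

$$
D_1\approx\frac{1+\theta}{\sqrt{2\pi\mathrm e}}\,\frac{c_2}{(\rho-c_1)^2}\,\frac1n.\tag{1.5}
$$

Section 2 constructs the mixtures and section 3 collects preparatory estimates. Theorem 1 is proved in sections 4 and 5, and Theorem 2 in section 6. Section 7 treats the example of [1], and section 8 the marginal density and the largest summands. The appendix covers discrete variables.

We build on several existing ideas. The representation (2.1) underlies the proof in [7]. Our first dressed density extends the dip formula of [1, 3]. The Gamma mixture (2.2) is familiar from superstatistics [13]. Gauss quadrature and the rank of moment matrices are established tools for finite mixtures [14, 15], and positivity is the classical obstruction in finite de Finetti theorems [16].

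## 2. Dressed densities

From now on, $\mathrm{Prob}$ and $\langle\cdot\rangle$ refer to unconditioned variables $X_1,\dots,X_m$, and $\langle Y;E\rangle$ is the mean of $Y$ restricted to the event $E$. Put

$$
\xi_i=\frac{X_i-c_1}d,\qquad\zeta=\sum_i\xi_i,\qquad M=\max_iX_i,\qquad u(z)=\frac{f_X(d(1-z))}{f_X(d)}.
$$

The deleted summand equals $d(1-\zeta)$ and can occupy $n$ positions. Hence $P$ has density $W/\langle W\rangle$ with respect to $f_X^{\otimes m}$, where

$$
W=u(\zeta)\,\mathbf 1\{M\le d(1-\zeta)\},\qquad f_n(y)=nf_X(d)\langle W\rangle.\tag{2.1}
$$

**The limiting weight.** By (1.1), as $d\to\infty$, $u$ converges with all its derivatives, uniformly on $[-1,3/4]$, to

$$
(1-z)^{-1-\theta}=\int_0^\infty\mathrm dt\,\frac{t^\theta\mathrm e^{-t}}{\Gamma(1+\theta)}\,\mathrm e^{tz}.\tag{2.2}
$$

Each $\mathrm e^{t\zeta}$ factorises over the summands, which suggests a mixture of tilted laws. These tilts cannot be normalised for a power-law tail, so the construction needs two modifications.

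**Quadrature.** The $K$-point Gauss rule for the Gamma law in (2.2) has positive weights and distinct nodes. It reproduces the moments $(1+\theta)_j$ for $j<2K$. Its deficit on the moment of order $2K$ is the squared norm of the monic Laguerre polynomial,

$$
h_K=K!\,(1+\theta)_K=\frac{\det\big((1+\theta)_{i+j}\big)_{0\le i,j\le K}}{\det\big((1+\theta)_{i+j}\big)_{0\le i,j<K}}.\tag{2.3}
$$

The map from weights and nodes to the first $2K$ moments has Jacobian $\pm\prod_kw_k\prod_{k<l}(t_k-t_l)^4\ne0$. For large $d$ there are therefore weights $w_k>0$ and nodes $t_k$, tending to those of the Gauss rule, such that

$$
q(z)=\sum_{k=1}^Kw_k\mathrm e^{t_kz}\quad\text{satisfies}\quad q^{(j)}(0)=u^{(j)}(0)\qquad(0\le j<2K).
$$

The ratio $r=u/q$ is bounded above and below on $[-1,3/4]$. With $\kappa=h_K/(2K)!$, it satisfies

$$
r(0)=1,\qquad|r'(z)|\lesssim|z|^{2K-1},\qquad r(z)=1+(\kappa+o(1))z^{2K}\quad(z\to0,\ d\to\infty).\tag{2.4}
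$$

**Dressing.** With $\xi=(x-c_1)/d$, define the probability densities

$$
g_k(x)=\frac1{z_k}\,f_X(x)\,\mathrm e^{t_k\xi}\,r(\xi)\,\mathbf 1\{\xi\le\tfrac12\},\tag{2.5}
$$

where $z_k$ is the normalisation, and the mixture

$$
Q_K=\sum_{k=1}^Kp_k\,g_k^{\otimes m},\qquad p_k=\frac{w_kz_k^m}{\sum_lw_lz_l^m}.\tag{2.6}
$$

Its density with respect to $f_X^{\otimes m}$ is $V/\langle V\rangle$, with

$$
V=q(\zeta)\prod_ir(\xi_i)\,\mathbf 1\{\xi_i\le\tfrac12\}.\tag{2.7}
$$

The factor $r$ makes $V$ equal to $u(\zeta)$ when a single $\xi_i\le1/2$ is non-zero, even if it is of order one. For $K=1$,

$$
g_1(x)\propto f_X(x)\,f_X(d+c_1-x),\qquad x\le d/2+c_1.\tag{2.8}
$$

In [1, 3] this expression describes one summand in the dip. Here it serves as the common law of all the background variables.

## 3. Small and large summands

We take $n_0$ and $\Lambda$ large enough that $\epsilon$ is small, $\xi_i\ge-c_1/d\ge-\epsilon$ and $\lambda\le\epsilon^\theta$. Limits refer to $n\to\infty$ and $\epsilon\to0$ in the condensed regime.

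Call $\xi_i$ *small* if $\xi_i\le\epsilon$, and *large* otherwise. The tail (1.1) and the definition of $a$ give

$$
m\,\mathrm{Prob}(\xi>s)\lesssim\lambda s^{-\theta},\qquad m\langle\xi^2;\xi\le\epsilon\rangle\lesssim\epsilon^2,\qquad m\langle\xi;\xi>\epsilon\rangle\lesssim\epsilon.\tag{3.1}
$$

For an interval $I\subset[1/5,\infty)$ of length $|I|\ge\epsilon/4$,

$$
m\,\mathrm{Prob}(\xi\in I)\lesssim\lambda|I|,\tag{3.2}
$$

and the reverse bound holds if $I\subset[1/5,1]$. For each fixed integer $j\ge1$,

$$
\mu_j\equiv m\langle\xi^j;\epsilon<\xi\le1\rangle\lesssim\lambda\int_\epsilon^1\mathrm ds\,s^{j-1-\theta}\lesssim\epsilon^j+\lambda.\tag{3.3}
$$

If $j=\theta$, the last step uses $\lambda\lesssim\epsilon^\theta/\ln n$ and $\ln(1/\epsilon)\lesssim\ln n$. This is the reason for the restriction $\Delta\le n^b$.

**Exponential moments.** Let $\zeta_0$ be the sum of the small $\xi_i$ and $\sigma_0$ the sum of their squares. Let $L$ be the sum of the large ones and $\xi_*$ their maximum, with $\xi_*=0$ if there are none. Then

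$$
\langle\mathrm e^{|\zeta_0|/\epsilon}\rangle+\langle\mathrm e^{\sigma_0/\epsilon^2}\rangle\lesssim1,\qquad\langle\epsilon^{-L/s};\xi_*\le s\rangle\le\mathrm e^{C/s}\quad(0<s\le1).\tag{3.4}
$$

Indeed, the averages of $\mathrm e^{\pm\zeta_0/\epsilon}$, of $\mathrm e^{\sigma_0/\epsilon^2}$ and of $\epsilon^{-L/s}\mathbf 1\{\xi_*\le s\}$ factorise over $i$. For the first two, use $\mathrm e^x\le1+x+x^2$ on $[-1,1]$, $\langle\xi\rangle=0$ and (3.1). For the last, use the convexity bound $\epsilon^{-\xi/s}-1\le\xi/(s\epsilon)$ for $0\le\xi\le s$, and (3.1).

**All summands but the largest.** Set

$$
T_0=\epsilon+|\zeta_0|+\sqrt{\sigma_0},\qquad T=T_0+L-\xi_*.
$$

By (3.4), all moments of $T_0/\epsilon$ are bounded. When $\xi_*=\xi_i$, both $T_0$ and $T$ coincide with functions of the other $m-1$ variables whose means are $O(\epsilon)$. Summing over $i$ and using independence, together with (3.1), (3.2) and Markov's inequality, gives

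$$
\begin{aligned}
\langle T_0\,\xi_*^j;\xi_*\le1\rangle&\lesssim\epsilon\mu_j,\\
\mathrm{Prob}\big(|\xi_*-\tfrac12|\le T\le\tfrac1{10}\big)&\lesssim\lambda\epsilon,\\
\mathrm{Prob}\big(\xi_*>1,\ T>\tfrac1{10}\big)&\lesssim\lambda\epsilon.
\end{aligned}\tag{3.5}
$$

For an integer $p\ge2$, let $\mathcal L_p$ be the sum of $\xi_{i_1}\cdots\xi_{i_p}$ over the $p$-tuples of large variables whose indices are not all equal. Clearly $(L-\xi_*)\xi_*^{p-1}\le\mathcal L_p$. Also $(L-\xi_*)^p\le\mathcal L_p$, since each diagonal term $\xi_i^p$ on the left is at most $\xi_*\xi_i^{p-1}$. Therefore

$$
T(\xi_*+T)^{p-1}\lesssim Y_p\equiv T_0^p+T_0\xi_*^{p-1}+\mathcal L_p.\tag{3.6}
$$

Grouping equal indices bounds $\langle\mathcal L_p;\xi_*\le1\rangle$ by a finite sum of products $\mu_{j_1}\cdots\mu_{j_l}$, with $l\ge2$ and $j_1+\dots+j_l=p$. From (3.3), (3.5) and $\lambda\le\epsilon$ we obtain

$$
\langle Y_p;\xi_*\le1\rangle\lesssim\epsilon^p+\lambda\epsilon.\tag{3.7}
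$$

Markov's inequality with $p=2K+1$, and the last line of (3.5), now give

$$
\mathrm{Prob}(T>\tfrac1{10})\lesssim\epsilon^{2K+1}+\lambda\epsilon.\tag{3.8}
$$

## 4. Accuracy of the dressed mixtures

We bound $\langle|W-V|\rangle$ on three sets of configurations.

**(a) Regular configurations:** $T\le1/10$ and $|\xi_*-1/2|>T$.

If $\xi_*>1/2+T$, then $M/d+\zeta\ge2\xi_*-T>1$, so that $W=V=0$.

If $\xi_*<1/2-T$, then $M/d+\zeta\le\max(2\xi_*,\epsilon)+T<1$. The indicators in (2.1) and (2.7) all equal one, and

$$
W-V=q(\zeta)\Big[r(\zeta)-r(\xi_*){\prod}'r(\xi_i)\Big],\tag{4.1}
$$

where the prime omits $\xi_*$ if there is a large variable. We have $|\zeta-\xi_*|\le T$ and $\sum'\xi_i^2\le T^2$. Hence (2.4) gives

$$
|r(\zeta)-r(\xi_*)|\lesssim T(\xi_*+T)^{2K-1},\qquad\Big|{\prod}'r(\xi_i)-1\Big|\lesssim T^{2K}.
$$

On regular configurations we thus have

$$
|W-V|\lesssim Y_{2K}\,\mathbf 1\{\xi_*\le1\}.\tag{4.2}
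$$

**(b) Bottom of the dip:** $|\xi_*-1/2|\le T\le1/10$. Here $W$ and $V$ are bounded, so the contribution is $O(\lambda\epsilon)$ by (3.5).

**(c) Large deviations:** $T>1/10$. We show that

$$
\langle W+V;T>\tfrac1{10}\rangle\lesssim\epsilon^{2K+1}+\lambda\epsilon.\tag{4.3}
$$

Consider $V$ first, and put $U=|\zeta_0|+\sigma_0+L$. Since $r(\xi)\le\mathrm e^{C\xi^2}$, we have $V\lesssim\mathrm e^{CU}\mathbf 1\{\xi_*\le1/2\}$. Hölder's inequality and (3.4) give $\langle\epsilon^{-U/3};\xi_*\le1\rangle\lesssim1$. With $U_0=3(2K+1)$ it follows that

$$
\langle V;U>U_0\rangle\lesssim(\mathrm e^C\epsilon^{1/3})^{U_0}\lesssim\epsilon^{2K+1}.
$$

On $U\le U_0$, $V$ is bounded and (3.8) applies. The same estimate shows that every fixed moment of $V$ stays bounded as $\epsilon\to0$.

For $W$, the bound $f_X(x)\lesssim(1+x)^{-1-\theta}$ and the indicator in (2.1) give

$$
W\lesssim(1-\zeta)^{-1-\theta},\qquad W\lesssim d^{1+\theta}(1+M)^{-1-\theta}.
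$$

Moreover $W>0$ forces $\xi_i\le1-\zeta$ for all $i$. Fix $s$ by $1/(4s)=2K+3+2\theta$, and distinguish three ranges.

- If $1-\zeta\ge s$, then $W$ is bounded and (3.8) applies.
- If $\epsilon^2\le1-\zeta<s$ and $W>0$, then $\xi_*\le s$, and either $\zeta_0>1/4$ or $L>1/4$. By (3.4), the contribution is at most a constant times $\epsilon^{-2-2\theta}\big(\mathrm e^{-1/(4\epsilon)}+\epsilon^{1/(4s)}\big)\lesssim\epsilon^{2K+1}$.
- If $1-\zeta<\epsilon^2$ and $W>0$, then $\zeta>1/2$ although every $\xi_i\le\epsilon^2$. The variables $\xi_i\mathbf 1\{\xi_i\le\epsilon^2\}$ have non-positive mean and total second moment $O(\epsilon^2)$. By the one-sided Bernstein inequality, this event has probability at most $\mathrm e^{-2c'/\epsilon^2}$ for some $c'>0$.

To finish the third range, note that $\mathrm{Prob}(1+M\le x)\le\exp(-c''mx^{-\theta})$ for $x\ge1$, with $c''>0$. This gives $\langle(1+M)^{-2-2\theta}\rangle\lesssim n^{-(2+2\theta)/\theta}$. By the Cauchy–Schwarz inequality, the contribution is at most a constant times

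$$
\Big(\frac a{\epsilon\,n^{1/\theta}}\Big)^{1+\theta}\mathrm e^{-c'/\epsilon^2}.
$$

This is $O(\epsilon^{2K+1})$ by (1.2), once $\Lambda>2(1+\theta)/c'$. So (4.3) holds.

**Conclusion.** The three cases and (3.7) give

$$
\langle|W-V|\rangle\lesssim\epsilon^{2K}+\lambda\epsilon.\tag{4.4}
$$

The variable $W$ tends to one in probability and is bounded on $T\le1/10$. By (4.3), it tends to one in mean. Thus $1/2\le\langle W\rangle\le2$ for $n_0$ and $\Lambda$ large. Since $\|P-Q_K\|\le\langle|W-V|\rangle/\langle W\rangle$, the upper bound of Theorem 1 follows.

## 5. Optimality

Put $\eta_i=\xi_i/\epsilon$ and $N=\sum_i\eta_i$, and write $Q[\psi]=\int\psi\,\mathrm dQ$. We shall divide the indices into blocks, and $N_j$ will denote the sum of the $\eta_i$ over block $j$.

**Reminder.** If a block contains a fixed positive fraction of the indices, $N_j$ converges to a centred stable law of index $\min(\theta,2)$. Since $\theta>1$, its density is smooth and positive on the whole line. For $\theta\ge2$, $N$ converges to a standard Gaussian, and $\max_i|\eta_i|\to0$ and $\sum_i\eta_i^2\to1$ in probability [17].

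### 5.1. The rank of a mixture

Take two blocks of sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$, and let $\ell$ be the limiting density of $N_1$ and $N_2$. For $j=1,2$, let $\chi_j\in[0,1]$ be a function of block $j$ which vanishes if some $\xi_i$ in that block exceeds $1/4$, and which satisfies $\langle\chi_j\rangle\to1$.

Consider a sequence of mixtures $Q$ of at most $K$ product laws for which $R=(P-Q)/\epsilon^{2K}$ has bounded total variation. We claim that, for all $\Phi,\Psi\in C_c^\infty(\mathbb R)$ of integral one,

$$
R\Big[\frac{\Phi^{(K)}(N_1)}{\ell(N_1)}\,\frac{\Psi^{(K)}(N_2)}{\ell(N_2)}\,\chi_1\chi_2\Big]\longrightarrow h_K.\tag{5.1}
$$

To prove this, set $e_i=(-1)^i\chi_1\Phi^{(i)}(N_1)/\ell(N_1)$ for $0\le i\le K$. Integration by parts shows that $\langle e_iN_1^l\rangle$ tends to $0$ for $l<i$ and to $i!$ for $l=i$. The limiting matrix is triangular and invertible. By adding to $e_i$ a combination of $e_0,\dots,e_{i-1}$ with coefficients $o(1)$, we can therefore arrange that

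$$
\langle e_iN_1^l\rangle=0\quad\text{exactly for }l<i,\qquad\langle e_iN_1^i\rangle\to i!.
$$

Define $e'_j$ in the same way from $\Psi$ and block 2.

On the support of $e_ie'_j$, both $N_1$ and $N_2$ are bounded and $W=u(\epsilon N_1+\epsilon N_2)$. Expand $u$ to order $i+j$, with a remainder $o(\epsilon^{i+j})$. Every monomial averages to zero against $e_ie'_j$ except $N_1^iN_2^j$. Hence

$$
\epsilon^{-i-j}P[e_ie'_j]\longrightarrow(1+\theta)_{i+j}.
$$

The $(K+1)\times(K+1)$ matrix $\epsilon^{-i-j}Q[e_ie'_j]$ is singular, because each product law contributes a matrix of rank at most one. Its entries converge to $(1+\theta)_{i+j}$ when $i+j<2K$. Its last entry is $(1+\theta)_{2K}-R[e_Ke'_K]+o(1)$. Setting the determinant to zero and using (2.3) gives $R[e_Ke'_K]\to h_K$. The $o(1)$ corrections to $e_K$ and $e'_K$ can be dropped since $R$ is bounded, and (5.1) is proved.

The test function in (5.1) is bounded, so there is no sequence with $n\to\infty$, $\epsilon\to0$ and $D_K/\epsilon^{2K}\to0$. This means that $D_K\gtrsim\epsilon^{2K}$ for $n_0$ and $\Lambda$ large.

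### 5.2. Near ties between the two largest summands

Now take two blocks of size $\lfloor m/3\rfloor$ and a third made of the remaining indices. Let $M_3$ be the largest $X_i$ in block 3, and consider the following event of that block:

$$
F=\big\{M_3\ge d/4,\quad0\le M_3/d+\epsilon N_3-1\le\epsilon/2\big\}.
$$

Given the index of the maximum and the other variables, $F$ confines the corresponding $\xi_i$ to an interval of length $\epsilon/4$. Also $W$ is bounded on $F$, since $W>0$ implies $1-\zeta\ge1/4$ there. By (3.2) and the indicator in (2.1),

$$
P(F)\lesssim\lambda\epsilon,\qquad P\big(F\cap\{N_1+N_2>0\}\big)=0.\tag{5.2}
$$

For $0\le i,j\le K$, define

$$
E_i=\{2i<N_1<2i+\tfrac12\},\qquad E'_j=\{-2j-\tfrac32<N_2<-2j-1\},
$$

and $\Pi_{ij}=P(E_i\cap E'_j\cap F)$. By (5.2), all entries of $\Pi$ are $O(\lambda\epsilon)$, and those with $i>j$ vanish.

The diagonal entries satisfy $\Pi_{jj}\gtrsim\lambda\epsilon$. To see this, fix an index $k$ in block 3. Require that $E_j\cap E'_j$ occurs, that $|N_3-\eta_k|\le1$, and that all summands other than $X_k$ are below $d/4$. This event does not involve $X_k$, and its probability is bounded below by the reminder and (3.1). Given it, $F$ occurs when $\xi_k$ lies in an interval of length $\epsilon/4$ close to $1/2$. Then $M/d+\zeta<1$ and $W\asymp1$. The events for different $k$ are disjoint, so (3.2) gives the claim.

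It follows that $\|\Pi^{-1}\|\lesssim(\lambda\epsilon)^{-1}$. For a mixture of at most $K$ product laws, the corresponding matrix is singular, so it differs from $\Pi$ by at least $1/\|\Pi^{-1}\|$ in operator norm. Hence $D_K\gtrsim\lambda\epsilon$.

Finally, let $Q$ be any mixture of iid laws, and put $E=\{N_1>0\}$ and $E'=\{N_2>0\}$. In each component, $E$, $E'$ and $F$ are independent, and $E$ and $E'$ have the same probability. The Cauchy–Schwarz inequality over the mixing measure gives

$$
Q(E\cap F)^2\le Q(E\cap E'\cap F)\,Q(F).
$$

On the other hand, $P(E\cap F)\ge\Pi_{00}\ge c'\lambda\epsilon$ for some $c'>0$, while $P(E\cap E'\cap F)=0$. So $\delta=\|P-Q\|$ satisfies

$$
(c'\lambda\epsilon-\delta)_+^2\le\delta\,(C\lambda\epsilon+\delta).
$$

This forces $\delta\gtrsim\lambda\epsilon$ and completes the proof of Theorem 1.

**Remark.** On $\{\xi_*\le1/4\}$ we have $W\ge1+\epsilon$ if $1<N<2$, and $W\le1-\epsilon$ if $-2<N<-1$. Both events have probability bounded below. Whatever the value of $\langle W\rangle$, the bare law therefore satisfies $\|P-f_X^{\otimes m}\|\gtrsim\epsilon$.

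## 6. Exact amplitudes

Assume now that $\lambda\epsilon=o(\epsilon^{2K})$. From (4.1) and (2.4),

$$
\frac{W-V}{\epsilon^{2K}}-\kappa\Big(N^{2K}-\sum_i\eta_i^{2K}\Big)\longrightarrow0\quad\text{in probability}.\tag{6.1}
$$

**Uniform integrability.** The sets (b) and (c) of section 4 contribute $o(\epsilon^{2K})$. To show that $(W-V)/\epsilon^{2K}$ is uniformly integrable, it is thus enough to treat $Y_{2K}\mathbf 1\{\xi_*\le1\}/\epsilon^{2K}$.

Fix $S>1$. The terms of $Y_{2K}/\epsilon^{2K}$ with no factor $\eta_i>S$ are bounded by a polynomial in $T_0/\epsilon$ and in the number of large variables. Their sum has bounded second moment.

The means of the remaining terms of $Y_{2K}$ are bounded as in section 3, with one factor $\mu_j$, $j<2K$, replaced by $m\langle\xi^j;S\epsilon<\xi\le1\rangle$. This factor is

- $O(S^{j-\theta}\epsilon^j)$ if $j<\theta$;
- $O(\lambda)$ if $j>\theta$;
- $O(\lambda\ln(1/\epsilon))=o(\epsilon^j)$ if $j=\theta$.

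In the last case we use $\lambda\lesssim\epsilon^\theta/\sqrt n$ if $\theta\ge3$. If $\theta=2$, then $K\ge2$ and the hypothesis gives $1/\epsilon\lesssim\ln n$. Products containing a factor $\lambda$ are $O(\lambda\epsilon)$. The remaining terms are therefore negligible on the scale $\epsilon^{2K}$ as $n\to\infty$ and then $S\to\infty$, which proves uniform integrability.

We shall use the following consequence of $W\to1$ in mean. Suppose that $\tilde V\ge0$, and that $(W-\tilde V)/\epsilon^{2K}$ is uniformly integrable and converges in law to $Y$. Then the distance between $P$ and the law with density $\tilde V/\langle\tilde V\rangle$ is

$$
\big(\tfrac12\langle|Y-\langle Y\rangle|\rangle+o(1)\big)\,\epsilon^{2K}.\tag{6.2}
$$

### 6.1. The Gaussian case, $\theta\ge2$

**Upper bound.** By (6.1), $(W-V)/\epsilon^{2K}$ converges in law to $\kappa p_0(G)$, where $p_0(z)=z^2-1$ for $K=1$ and $p_0(z)=z^{2K}$ otherwise. Let $p$ be a polynomial attaining $\gamma_K$. By the Jacobian argument of section 2, we can move the weights and nodes by $O(\epsilon)$ to obtain an exponential sum $\tilde q$ with

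$$
\tilde q^{(j)}(0)=q^{(j)}(0)+\kappa\,\epsilon^{2K-j}(p_0-p)^{(j)}(0)\qquad(j<2K).
$$

Replace $q(\zeta)$ by $\tilde q(\zeta)$ in (2.7), keeping $r$ unchanged. The resulting weight $\tilde V$ still defines a mixture of $K$ iid laws.

For $|z|\le1$ we have $|\tilde q(z)-q(z)|\lesssim\epsilon(\epsilon+|z|)^{2K-1}$. So (4.2), the bounds on the sets (b) and (c), and uniform integrability all hold for $\tilde V$. The limit of $(W-\tilde V)/\epsilon^{2K}$ is $\kappa p(G)$, and (6.2) gives $\limsup D_K/\epsilon^{2K}\le\kappa\gamma_K$.

**Lower bound.** It suffices to consider $Q$ and $R$ as in section 5.1. Let $\Sigma_j$ be the sum of $\eta_i^2$ over block $j$, let $\Sigma=\Sigma_1+\Sigma_2$, and let $\omega(x)=(1-|x|)_+$. Choose

$$
\chi_j=\mathbf 1\Big\{\max_{\text{block }j}|\eta_i|\le\delta^2\Big\}\,\omega\Big(\frac{\Sigma_j-1/2}\delta\Big),\qquad
\chi=\mathbf 1\Big\{\max_i|\eta_i|\le\delta^2\Big\}\,\omega\Big(\frac{\Sigma-1}{2\delta}\Big)^2,
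$$

where $\delta\to0$ slowly enough that $\langle\chi_j\rangle\to1$ and $m\delta\to\infty$. The limit (5.1) holds along every sequence of divisions into halves, hence uniformly over divisions. We may therefore average its test function over a uniformly random division.

Fix a configuration. If $\chi=0$, then $\chi_1\chi_2=0$ for every division. Otherwise $\Sigma_1-\Sigma/2$ has mean $O(1/m)$ and variance $O(\delta^4)$ under the random division. Thus $\chi_1\chi_2-\chi\to0$ in probability, uniformly in the configuration.

Next we use the central limit theorem for sampling without replacement [18]. It states that the standardised sum of an asymptotic half of a population is asymptotically Gaussian if the largest squared deviation is negligible compared with the sum of squared deviations. Here it shows that $N_1-N/2$ is asymptotically centred Gaussian with variance $1/4$, uniformly over configurations with $\chi>0$ and $N$ bounded.

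This is also the conditional law of $N_1-N/2$, given $N$, for two independent variables of density $\ell$. Let $\varphi=\ell*\ell$ be the standard Gaussian density. The averaged test function then differs from $\chi\,(\Phi*\Psi)^{(2K)}(N)/\varphi(N)$ by $o(1)$ in the supremum norm.

Let $\nu$ be a vague subsequential limit of the image of the signed measure $\chi R$ under $N$. We have obtained

$$
\int\frac{(\Phi*\Psi)^{(2K)}}\varphi\,\mathrm d\nu=h_K
$$

for all $\Phi,\Psi$ of integral one. Let $\Psi$ tend to a Dirac mass and use linearity in $\Phi$. This gives $(\nu/\varphi)^{(2K)}=h_K$ in the sense of distributions. Hence $\mathrm d\nu=\kappa\,p(z)\varphi(z)\,\mathrm dz$ for some monic polynomial $p$ of degree $2K$.

For continuous, compactly supported $\psi$ with values in $[0,1]$, we have $|R[\chi\psi(N)]|\le\|P-Q\|/\epsilon^{2K}$. Along the subsequence, therefore,

$$
\liminf\frac{\|P-Q\|}{\epsilon^{2K}}\ge\kappa\max\big(\langle p(G)_+\rangle,\langle p(G)_-\rangle\big)\ge\frac\kappa2\big\langle|p(G)-\langle p(G)\rangle|\big\rangle\ge\kappa\gamma_K.
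$$

This proves (1.4) for $\theta\ge2$. For $K=1$, symmetry and convexity show that $p(z)=z^2-1$ is optimal. Then $\gamma_1=2\varphi(1)$ and $\kappa=(1+\theta)/2$, which gives (1.5).

### 6.2. The stable case, $1<\theta<2$

Here $\lambda=\epsilon^\theta$, so $K=1$. The points $\eta_i$ converge to a Poisson process on $(0,\infty)$ with intensity $c\,x^{-1-\theta}\mathrm dx$. Jointly with this, $N$ converges to the compensated sum $Z$ of its points, and $\sum_i\eta_i^2$ to the sum of their squares [19]. With sums running over the Poisson points, put

$$
J=Z^2-\sum x^2,\qquad I(v)=\sum v(x)-\int_0^\infty\mathrm dx\,\frac{c\,v(x)}{x^{1+\theta}}.
$$

Separating the points above and below $1$ shows that $J$ is integrable with mean zero. The amplitude in Theorem 2 is

$$
\gamma_1=\inf_v\tfrac12\langle|J-I(v)|\rangle,\tag{6.3}
$$

where $v$ ranges over step functions with compact support in $(0,\infty)$.

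**Upper bound.** Take $\tilde V=V\prod_i(1+\kappa\epsilon^2v(\eta_i))$, which defines an iid law. The number of $\eta_i$ in the support of $v$ is binomial with bounded mean, so $(\tilde V-V)/\epsilon^2$ is bounded in mean square. By (6.1), $(W-\tilde V)/\epsilon^2$ converges in law to $\kappa(J-\sum v(x))$. Now apply (6.2).

**Lower bound.** Let $Q$ be a product law with $\|P-Q\|=O(\epsilon^2)$, so that also $\|Q-Q_1\|=O(\epsilon^2)$. Partition a compact subinterval of $(0,\infty)$ into finitely many cells. Let $\mathbf k=(k_j)$ count the points in each cell, and let $\pi_j$ be the Poisson means. For bounded $\psi$, (6.1) and uniform integrability give

$$
\epsilon^{-2}(P-Q_1)[\psi(\mathbf k)]\to\kappa\langle J\psi(\mathbf k)\rangle.\tag{6.4}
$$

Let $\beta_{ij}$ and $\beta_j$ be the probabilities that $\eta_i$ lies in cell $j$ under $Q$ and under $Q_1$. We have $m\beta_j\to\pi_j$. For any set $A$ of indices, comparing the probabilities that none of them lies in cell $j$ yields

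$$
\prod_{i\in A}\frac{1-\beta_{ij}}{1-\beta_j}=1+O(\epsilon^2).
$$

Apply this to $A=\{i:\beta_{ij}>\beta_j\}$ and to its complement. It follows that $\sum_i|\beta_{ij}-\beta_j|=O(\epsilon^2)$. Along a subsequence, $\epsilon^{-2}\sum_i(\beta_{ij}-\beta_j)$ has a limit, which we write as $\kappa\pi_jv_j$.

Expand the law of the cell labels under $Q$ in powers of $\beta_{ij}-\beta_j$. The terms of order two or more have total variation $O(\epsilon^4)$. In the linear term, use the Poisson identity that adding a point to cell $j$ turns $\langle\psi\rangle$ into $\langle\psi\,k_j/\pi_j\rangle$. This gives

$$
\epsilon^{-2}(Q-Q_1)[\psi(\mathbf k)]\to\kappa\langle I(v)\psi(\mathbf k)\rangle,
$$

where $v=v_j$ on cell $j$. Subtract this from (6.4), and take for $\psi$ the indicator of $\langle J|\mathbf k\rangle>I(v)$. Then

$$
\liminf\frac{\|P-Q\|}{\epsilon^2}\ge\frac\kappa2\big\langle|\langle J|\mathbf k\rangle-I(v)|\big\rangle\ge\kappa\gamma_1-\frac\kappa2\big\langle|J-\langle J|\mathbf k\rangle|\big\rangle.
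$$

By martingale convergence, the last term vanishes as the partitions are refined and exhaust $(0,\infty)$. This completes the proof of Theorem 2. The positivity of $\gamma_1$ follows from Theorem 1.

## 7. The example with tail exponent $\theta=3/2$

The density studied in [1, 2] is $f_X(x)=2\pi^{-1/2}x^{-5/2}\mathrm e^{-1/x}$, with $c_1=2$. It satisfies (1.1), and (2.8) reads

$$
g_1(x)\propto\frac{\mathrm e^{-1/x-1/(d+2-x)}}{[x(d+2-x)]^{5/2}},\qquad0<x\le\frac d2+2.
$$

For $K=2$, the nodes and weights tend to

$$
t_\pm=\tfrac72\pm\sqrt{\tfrac72},\qquad w_\pm=\tfrac12\Big(1\mp\sqrt{\tfrac27}\Big).
$$

**A short summary.** At fixed density $\rho>c_1$, the errors have the following orders.

| Approximation of the background | $\theta=3/2$ | $1<\theta<2$ | $\theta>2$ |
|---|---|---|---|
| Bare law (lower bound) | $n^{-1/3}$ | $n^{1/\theta-1}$ | $n^{-1/2}$ |
| Best product law | $n^{-2/3}$ | $n^{2/\theta-2}$ | $n^{-1}$ |
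| Best mixture of $K\ge2$ product laws | $n^{-5/6}$ | $n^{1/\theta-\theta}$ | $n^{-\min(K,\,\theta-1/2)}$ |
| Best mixture of iid laws | $n^{-5/6}$ | $n^{1/\theta-\theta}$ | $n^{1/2-\theta}$ |

The number of components needed to reach the last line is two for $\theta<2$, and $\lceil\theta-1/2\rceil$ for $\theta>2$.

## 8. Marginal density and largest summands

Put $\delta_K=\epsilon^{2K}+\lambda\epsilon$. The full configuration is recovered from the background by inserting the missing mass at a uniformly random position. Applying this operation to $Q_K$ therefore reproduces the joint conditional law of all $n$ summands to within $O(\delta_K)$.

**Density of the sum and marginal density.** By (2.1) and (4.4),

$$
f_n(y)=nf_X(d)\sum_{k=1}^Kw_kz_k^{\,n-1}\,\big(1+O(\delta_K)\big),\tag{8.1}
$$

where the $z_k$ are one-dimensional integrals. Insert (8.1) in both places in the marginal density $f(x|y)=f_X(x)f_{n-1}(y-x)/f_n(y)$. This gives $f(x|y)$ with relative error $O(\delta_K)$, uniformly for $0\le x\le(1-s)\Delta$. Here $s>0$ is any fixed number, on which the constants may depend. One formula thus covers the critical part and the dip.

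**Largest summands.** The density $f^{(1)}(x|y)$ of the condensate and the law of the second largest summand $X^{(2)}$ satisfy

$$
\int\mathrm dx\,\Big|f^{(1)}(x|y)-\sum_kp_k\,g_k^{*m}(y-x)\Big|\lesssim\delta_K,
$$

$$
\sup_x\Big|P(X^{(2)}\le x)-\sum_kp_k\Big(\int_0^xg_k\Big)^m\Big|\lesssim\delta_K.
$$

Configurations in which two summands share the excess have probability of order $\lambda$ [1, 3]. For $\theta<2$ we have $\delta_1=o(\lambda)$ as $\epsilon\to0$. These configurations are then reproduced, to leading order, by a background that is exactly independent.

## 9. Discussion

The dependence left in the background is of second order in $\epsilon$, and each additional product law removes two more orders. This continues down to the level $\lambda\epsilon$, the order of the probability that the two largest summands differ by no more than a typical fluctuation of the sum. These near ties lie at the bottom of the dip, the region which also governs the relocation of the condensate in the zero-range process [3].

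Some questions remain open. We have found the order, but not the amplitude, of the distance when $\lambda\epsilon$ is not negligible. For $\theta\ge2$ and $\Delta=n^{1/2+o(1)}$, Theorem 1 only brackets $D_\infty$. Finally, the higher accuracy relies on the smoothness assumption (1.1), which the qualitative results of [7, 10] do not need.

## Appendix. Discrete variables

Let the summands take values in the non-negative integers, with probabilities $f_X(k)$, where $f_X$ extends to a function satisfying (1.1) for large real $x$. If the maximum is attained several times, delete one of the maximal summands uniformly at random.

The weight (2.1) is then modified only on $M=d(1-\zeta)$, where it is divided by the number of maximal summands. All our upper bounds on $W$ still hold. The value of $W$, or a lower bound on it, was used only where $M\ne d(1-\zeta)$. The estimates (3.1)–(3.3) remain valid, since the intervals involved have length at least $a/4\to\infty$ in the original variable. The limit theorems quoted apply to lattice variables as well. Theorems 1 and 2 therefore hold, with integrals against $f_X$ replaced by sums.

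This covers the balls-in-boxes model with weights $(1+k)^{-1-\theta}$. It also covers the stationary state of the zero-range process with hopping rate $1+(1+\theta)/k$, whose weights are proportional to $\Gamma(k+1)/\Gamma(k+2+\theta)$.
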